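\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cg}{cong}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Reff}{Reff}

\title{Energy-Efficient Routing in Heterogeneous Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of routing $k$ requests in an undirected graph at minimum energy, where an idle edge is free and an edge $e$ with load $x>0$ costs $\sigma_e+\xi_e x^{\alpha_e}$. Polylogarithmic approximations are known when all edges have the same cost function up to scaling. For heterogeneous edges the best known ratio was $O(Q)$, where $Q=\max_e(\sigma_e/\xi_e)^{1/\alpha_e}$, and it was open whether a polylogarithmic ratio is possible.

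We give a polynomial time $Q^{\eps}\polylog N$-approximation for every $\eps>0$, where $N$ is the size of the instance. For polynomially bounded demands, the ratio improves to $2^{O(\sqrt{\log N\log\log N})}$ in quasi-polynomial time. The algorithm is built on a recursive version of the path rounding that Chan, Lau, Schild, Wong and Zhou developed for effective resistance. We also prove that no quasi-polynomial time algorithm achieves ratio $2^{\log^{1/2-\eps}N}$, unless NP has randomized quasi-polynomial time algorithms. Under this assumption a polylogarithmic ratio is impossible, and $1/2$ is the correct exponent of $\log N$ for quasi-polynomial time. Analogous bounds hold for bicriteria network design with non-uniform hard capacities.
\end{abstract}

\section{Introduction}

In many network design problems, the cost of an edge is a function of the traffic that it carries. Concave functions reward merging traffic, as in buy-at-bulk network design~\cite{CHKS10}. Convex functions reward spreading it, as in routing with speed scaling~\cite{MS18}. The power drawn by a network link has both features, since there is a fixed charge for keeping the link on and a superlinear charge for its speed. This leads to the following problem~\cite{AFZZ12,AAZ16,EKLS20}, also known as network design with (dis)economies of scale.

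\begin{definition}[The energy-efficient routing problem]
We are given an undirected multigraph $G=(V,E)$ and $k$ requests $(s_i,t_i,d_i)$ with $d_i\ge1$. Each edge $e$ has a cost function
\[
f_e(0)=0,\qquad f_e(x)=\sigma_e+\xi_e x^{\alpha_e}\quad\text{for }x>0,
\]
where $\sigma_e\ge0$, $\xi_e>0$ and $1\le\alpha_e\le\alpha$. The task is to choose an $s_i$-$t_i$ path $P_i$ for each request so as to minimize the energy $\sum_e f_e\big(\sum_{i:e\in P_i}d_i\big)$.
\end{definition}

We treat $\alpha$ as a constant and write $N:=|V|+|E|+k$. The two terms of $f_e$ are equal at load $q_e:=(\sigma_e/\xi_e)^{1/\alpha_e}$, and we set $Q:=\max\{1,\max_e q_e\}$.

When all edges share the same $q_e$ and $\alpha_e$, one can collect the traffic into groups of that size and then spread the groups out. This gives a polylogarithmic approximation~\cite{AAZ16,AIK+20}. In a heterogeneous network each edge prefers its own group size, and traffic may have to merge and split many times along its route. Nagarajan and Wang~\cite{NW24} point to this obstacle, and leave open whether the techniques for the uniform case extend. To our knowledge, the best ratio for the general problem is $O(Q)$~\cite{EKLS20,NW24,LLN26}, while the known lower bounds in undirected graphs are polylogarithmic~\cite{AFZZ12}.

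\subsection{Main Results}

Our algorithm trades running time against approximation ratio.

\begin{theorem}\label{t:main}
For every integer $L\ge1$, there is a randomized $N^{O(L)}$-time algorithm for the energy-efficient routing problem with approximation ratio
\[
\min\{k,Q\}^{1/L}\cdot\Delta^{\alpha+1}\cdot(\log N)^{O(L)},
\qquad\text{where }\Delta:=2+\log_2\min\{Q,d_{\max}/d_{\min}\}.
\]
\end{theorem}

Running times omit a fixed polynomial in the bit length of the input. The choices $L=\lceil2/\eps\rceil$ and $L=\lceil\sqrt{\log N/\log\log N}\,\rceil$ give the following.

\begin{corollary}\label{c:main}
For every fixed $\eps>0$, there is a polynomial time $Q^\eps\polylog N$-approximation. If $d_{\max}/d_{\min}\le N^{O(1)}$, then there is also a polynomial time $k^\eps\polylog N$-approximation, and a $2^{O(\sqrt{\log N\log\log N})}$-approximation in time $N^{O(\sqrt{\log N})}$.
\end{corollary}

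The square root cannot be replaced by a smaller power. We call a problem \emph{$\gamma$-hard} if a randomized quasi-polynomial time $\gamma$-approximation for it implies $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\polylog n})$.

\begin{theorem}\label{t:hard}
For every $\alpha>1$ and $\eps>0$, the energy-efficient routing problem is $2^{\log^{1/2-\eps}N}$-hard, even if every $\alpha_e$ equals $\alpha$ and every request equals $(s,t,1)$.
\end{theorem}

\subsection{Other Results}

Both theorems are proved through the following fixed-charge problem.

\begin{definition}[The capacitated design problem]
We are given an undirected multigraph with costs $c_e\ge0$ and integer capacities $u_e\ge1$, and a list of $k$ vertex pairs, possibly repeated. The task is to find a cheapest edge set $F$ in which each pair can be joined by a path so that at most $u_e$ of the paths use any edge $e$. A $(\gamma_1,\gamma_2)$-approximation may pay $\gamma_1$ times the optimum and put $\gamma_2u_e$ paths on $e$.
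\end{definition}

\begin{theorem}\label{t:cap}
Let $U:=\min\{k,\max_e u_e\}$. For every integer $L\ge1$, the capacitated design problem has a randomized $\big(U^{1/L}(\log N)^{O(L)},(\log N)^{O(L)}\big)$-approximation in time $N^{O(L)}$.
\end{theorem}

Our reduction also applies to the weighted $s$-$t$ effective resistance problem of~\cite{CLSWZ19}. There, edges have costs and resistances, and one minimizes $\Reff_H(s,t)$ over subgraphs $H$ within a cost budget. That paper proves hardness $2-\eps$ under the small-set expansion conjecture and asks whether a constant ratio is achievable.

\begin{theorem}\label{t:other}
Fix $\eps>0$ and let $\gamma:=2^{\log^{1/2-\eps}N}$, where $N$ is the size of the instance. The capacitated design problem is $\gamma$-hard even if capacities may be exceeded by a factor $\gamma$. The weighted $s$-$t$ effective resistance problem is $\gamma$-hard even if the budget may be exceeded by a factor $\gamma$.
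\end{theorem}

\subsection{Related Work}

Routing with startup and speed-scaling costs was introduced by Andrews, Fern\'andez Anta, Zhang and Zhao~\cite{AFZZ12}, whose ratio is linear in $Q$. For uniform cost functions, Andrews, Antonakopoulos and Zhang~\cite{AAZ16} obtained a polylogarithmic ratio through capacitated design with equal capacities. Antoniadis et al.~\cite{AIK+20} improved it to $O(\log^\alpha k)$, and Krishnaswamy et al.~\cite{KNPS14} obtained a polylogarithmic ratio for uniform functions on the vertices.

For heterogeneous functions, Emek, Kutten, Lavi and Shi~\cite{EKLS20} gave an $O(Q)$-approximation. Nagarajan and Wang~\cite{NW24} matched this online, and Li, Li and Nagarajan~\cite{LLN26} recently sharpened the analysis. These algorithms also handle directed graphs and more general requests, which ours does not. Small ratios were known at the two extremes: a constant when all $\sigma_e=0$~\cite{MS18,NW24}, and a polylogarithm when all $\alpha_e=1$~\cite{CHKS10}.

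With non-uniform capacities, single-pair network design is as hard as Label Cover in directed graphs~\cite{EKS05} and in undirected graphs~\cite{CKLN13}. The undirected result concerns solutions that respect the capacities. A lower bound for energy must also rule out solutions that overload edges.

\subsection{Techniques}

We start from the path rounding of Chan, Lau, Schild, Wong and Zhou~\cite{CLSWZ19}. They show that an optimal fractional solution of their program has one common ratio between the flow on a fractional edge and the extent to which it is bought. They decompose the flow into paths, sample whole paths independently, and let each sampled path carry that common amount. Connectivity is then automatic, the ratio bounds the cost, and independence bounds the overlap.

A heterogeneous network has no common ratio. We impose $L$ ratios $1,q,\dots,q^{L-1}$, where $q\approx U^{1/L}$, and nest the rounding. A path of level $j$ carries $q^j$ units. Each of its steps is either an edge or a virtual arc, and a virtual arc is realized by $q$ independently sampled paths of level $j-1$. Many steps of one path may rely on the same edge of $G$. We therefore reserve the \emph{maximum} of their requirements on each edge, which is enough for every cut. This keeps the loads concentrated.

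The main difficulty is that an optimal solution need not have this nested form. We convert it one level at a time, with a polylogarithmic loss per level. The conversion uses R\"acke's decomposition tree~\cite{Rac02} of the current solution, with edge multiplicities truncated at $q$. Every tree edge that is too small for the next level turns out to be a bridge that no demand needs.

Between two levels, we replace the demands by demands that are $q$ times larger, by clustering their endpoints and sampling. This follows the approach to the uniform case in~\cite{AAZ16,AIK+20,KNPS14}. Nested linear programs with conditional packing constraints have been used for max-min allocation~\cite{BCG09} and, with a similar exponential moment analysis, for degree-bounded directed Steiner trees~\cite{GKL+20}. The factor $U^{1/L}$ is analogous to the loss in height reduction~\cite{Zel97}.

For hardness, we use a Label Cover flow gadget of the kind in~\cite{EKS05}. If no good labeling exists, most of the flow in a cheap subgraph must cross the middle layer three times instead of once, a parity effect familiar from~\cite{DK99}. This doubles the traffic in that layer. We amplify the factor two by substituting the gadget into its own middle edges, in the manner of self-improvement for longest paths~\cite{KMR97}.

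\subsection{Organization}

Section~\ref{s:prelim} states the known results that we use. Section~\ref{s:alg} proves Theorems~\ref{t:cap} and~\ref{t:main}, and Section~\ref{s:hard} proves Theorems~\ref{t:hard} and~\ref{t:other}.

\section{Preliminaries}\label{s:prelim}

\subsection{Graphs and Cuts}

For a capacitated multigraph $H$ on $V$ and $S\subseteq V$, let $H(S)$ be the total capacity of the edges with exactly one end in $S$. Unspecified capacities are one. We use the same notation for a multiset of vertex pairs, and for a vector $X\in\R_{\ge0}^E$ viewed as capacities on $G$.

\begin{fact}[Cut sampling~\cite{Kar99}]\label{f:karger}
There is a constant $C_0$ with the following property. Let $W$ be a $K$-edge-connected multigraph on at most $N$ vertices, and let $\widehat W$ keep each edge independently with probability $p\ge C_0(\ln N)/K$. With probability at least $1-N^{-5}$, every $S$ satisfies $\frac12pW(S)\le\widehat W(S)\le\frac32pW(S)$.
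\end{fact}

\subsection{Multicommodity Flows}

The congestion of a routing is the largest ratio of load to capacity on an edge.

\begin{fact}[Flow-cut gap~\cite{LLR95,AR98}]\label{f:gap}
If a weighted set $D$ of at most $N$ demands satisfies $D(S)\le\gamma H(S)$ for all $S$, then $D$ has a fractional routing in $H$ with congestion $O(\gamma\log N)$.
\end{fact}

\begin{fact}[Randomized rounding~\cite{RT87}]\label{f:RT}
Suppose demands of a common size $d$ have a fractional routing with congestion $\gamma$ on $m$ edges, each of capacity at least $d/2$. Then one can efficiently choose a single path for each demand so that the congestion is $O(1+\gamma+\log m)$.
\end{fact}

\begin{fact}[Decomposition tree~\cite{Rac02}]\label{f:racke}
For every multigraph $H$ on $V$ with $|V|\le N$, there is a tree $T$ with $N^{O(1)}$ nodes and leaf set $V$ with the following property. Give each tree edge capacity $H(S)$, where $S$ is the set of leaves on one side of it. Then demands on $V$ that can be routed in $T$ with congestion $\gamma$ can be fractionally routed in $H$ with congestion $O(\gamma\log^3N)$.
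\end{fact}

If $H$ is disconnected, the trees of its components are joined by edges of capacity zero.

\section{Linear Programming Algorithm}\label{s:alg}

Until Section~\ref{ss:energy} we work with a feasible instance of capacitated design. Let $F^*$ be an optimal edge set and $\opt:=c(F^*)$. We may assume that $u_e\le U$ for all $e$, that each pair has distinct ends, that $N\ge10$, and that $L\le\log_2N$. Set
\[
q:=\max\{2,\lceil U^{1/L}\rceil\},\qquad \rho:=\lceil\ln(20N)\rceil,\qquad K:=\lceil C_0q\ln N\rceil,\qquad B:=40\rho K,
\]
\[
\Lambda:=\lceil C_1\log^9N\rceil,\qquad \beta:=\Lambda^L.
\]
The absolute constant $C_1$ is chosen in Lemma~\ref{l:lift}. The hidden constants up to that point do not depend on it.

\subsection{Fractional Links}\label{ss:links}

A \emph{usage vector} $z\in\R_{\ge0}^{E\cup\{0\}}$ records a load $z_e$ for each edge and a cost $z_0$. We write $\cost(z):=z_0$ and $\cg(z):=\max_{e\in E}z_e/u_e$. Let $a_j(e)$ be the usage vector with cost $c_e$, load $q^j$ on $e$, and no other load. Let $E_j:=\{e\in E: q^j\le\beta u_e\}$.

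For $0\le j<L$, define a directed graph $A_j$ on $V$. It has two opposite \emph{real} arcs for each $e\in E_j$. If $j\ge1$, it also has a \emph{virtual} arc $vw$ for each ordered pair of distinct vertices.

\begin{definition}[Links]\label{d:link}
The cone $\K_j(s,t)$ consists of the pairs $(y,z)$ with $y\ge0$ for which there are a nonnegative $s$-$t$ flow $g$ of value $y$ in $A_j$, and a usage vector $z^{vw}$ for each virtual arc, such that
\[
(q\,g_{vw},z^{vw})\in\K_{j-1}(v,w),\qquad
\cg(z^{vw})\le\beta g_{vw},\qquad
z\ge\sum_{e\in E_j}g_e\,a_j(e)+\sum_{vw}z^{vw}.
\]
Here $g_e$ is the total flow on the two arcs of $e$, and $g$ is a circulation when $s=t$. A \emph{$j$-link} between $s$ and $t$ is a vector $z$ with $(1,z)\in\K_j(s,t)$.
\end{definition}

Unfolding the recursion describes $\K_j(s,t)$ by a homogeneous linear system of size $N^{O(j+1)}$. We call a solution of this system a \emph{certificate}, and the algorithm stores one with every link. A multiset $R$ of links is also viewed as a multigraph on their endpoints, and $z(R)$ denotes the sum of its vectors.

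\begin{lemma}[Operations on Links]\label{l:ops}~
\begin{enumerate}
\item[(a)] If $e\in E_j$, then $a_j(e)$ is a $j$-link between the ends of $e$. The zero vector is a $j$-link between any vertex and itself.
\item[(b)] The $j$-links between $s$ and $t$ form a convex set that does not depend on the order of $s$ and $t$. The sum of $j$-links along a walk is a $j$-link between the ends of the walk.
\item[(c)] If $z$ is a $(j-1)$-link between $v\ne w$ and $\cg(qz)\le\beta$, then $qz$ is a $j$-link between them.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use a unit flow on a real arc, or the zero flow. For (b), induction on $j$ shows that certificates can be scaled, added and reversed. For (c), use a unit flow on the virtual arc $vw$ with $z^{vw}=qz$.
\end{proof}

\subsection{Recursive Path-Rounding Algorithm}

The following procedure turns a link into a vector $X\in\R_{\ge0}^E$ of reserved capacities.

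\begin{framed}
\noindent{\bf Recursive Path Rounding} (input: a $j$-link between $s$ and $t$)
\begin{enumerate}
\item If $s=t$, return $0$. Otherwise decompose the unit flow $g$ into paths and cycles, and discard the cycles. Sample a path $P$ with probability equal to its weight.
\item For each real arc $a\in P$ with underlying edge $e$, let $Y^a$ be $q^j$ on $e$ and zero elsewhere.
\item For each virtual arc $a\in P$, round the $(j-1)$-link $z^a/(qg_a)$ independently $q$ times, and let $Y^a$ be the sum of the results.
\item Return the coordinatewise maximum $X:=\max_{a\in P}Y^a$.
\end{enumerate}
\end{framed}

\begin{lemma}[Rounding a Link]\label{l:round}
Let $X$ be the output on a $j$-link $z$ between $s$ and $t$, and let $\theta:=1/(4L\beta)$. Then
\begin{enumerate}
\item[(a)] $X(S)\ge q^j$ for every $S$ separating $s$ and $t$;
\item[(b)] $\E[c(\supp X)]\le\cost(z)$;
\item[(c)] $\E[\exp(\theta X_e/u_e)]\le1+2\theta z_e/u_e$ for every $e\in E$.
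\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$, and assume $s\neq t$. Each arc $a$ lies on $P$ with probability at most $g_a$. Expectations involving $Y^a$ below are conditioned on $a\in P$.

For (a), some arc $a\in P$ crosses $S$. If it is real then $Y^a(S)=q^j$, and if it is virtual then $Y^a(S)\ge q\cdot q^{j-1}$. Now use $X\ge Y^a$.

For (b), a real arc on $P$ contributes $c_e$, and a virtual arc contributes at most $\cost(z^a)/g_a$ in expectation. Multiply by $g_a$ and sum over the arcs.

For (c), we prove the bound with $\gamma_j:=1+(j+1)/L\le2$ in place of $2$. Fix $e$. Let $w_a:=z^a_e/(g_au_e)$ for a virtual arc with $g_a>0$, let $w_a:=q^j/u_e$ for a real arc of $e$, and let $w_a:=0$ otherwise. By Definition~\ref{d:link}, $w_a\le\beta$ and $\sum_ag_aw_a\le z_e/u_e$. We claim that
\begin{equation}\label{e:arc}
\E[\exp(\theta Y^a_e/u_e)]-1\le\gamma_j\theta w_a.
\end{equation}
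Recall that $\exp(x)-1\le x(1+x)$ on $[0,1]$. For a real arc, this gives~\eqref{e:arc} because $\theta w_a\le1/(4L)$. For a virtual arc, independence and the induction hypothesis bound the left side by
\[
\Big(1+\frac{\gamma_{j-1}\theta w_a}{q}\Big)^q-1
\le\exp(\gamma_{j-1}\theta w_a)-1
\le\gamma_{j-1}\theta w_a\Big(1+\frac1{2L}\Big)\le\gamma_j\theta w_a.
\]
Since $X_e$ is a maximum,
\[
\exp(\theta X_e/u_e)-1\le\sum_{a\in P}\big(\exp(\theta Y_e^a/u_e)-1\big).
\]
By~\eqref{e:arc}, the right side has expectation at most $\gamma_j\theta\sum_ag_aw_a\le\gamma_j\theta z_e/u_e$.
\end{proof}

\subsection{The Clustering Program}

The algorithm has stages $j=0,\dots,L-1$. In stage $j$, each demand is a pair of distinct vertices and stands for $q^j$ units of traffic. The analysis compares these demands with $F^*$ through the following object, which the algorithm never computes.

\begin{definition}[Witness]
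A \emph{$j$-witness} for a multiset $D$ of pairs assigns to each pair a walk between its ends. Each step of a walk is of one of two types:
\begin{itemize}
\item a \emph{paid} step is a $j$-link, and has the usage vector of that link;
\item a \emph{free} step is an edge $e\in F^*$, and has load $q^j$ on $e$ and cost zero.
\end{itemize}
The sum $z$ of the vectors of all steps must satisfy $\cg(z)\le\Lambda^j$ and $\cost(z)\le\Lambda^jq\cdot\opt$.
\end{definition}

The optimal routing is a $0$-witness for the input pairs. A witness restricts to any subset of its pairs, and we may assume that no walk repeats a vertex. If $e$ occurs as a free step $n_e\ge1$ times, then
\begin{equation}\label{e:ne}
n_eq^j\le\Lambda^ju_e,
\end{equation}
so $e\in E_j$. Hence a free step can be turned into the link $a_j(e)$ at an extra cost of $c_e$.

Fix a stage $j$ and a multiset $D$ of at most $k$ pairs, and write $\lambda:=\Lambda^j$. Each pair has two \emph{terminals}, one at each end, which are \emph{mates}. We will link every terminal either to its mate or to one of a few centers. The options for a terminal $i$ are indexed by $v\in V\cup\{*\}$. The target $t(i,v)$ is $v$ for $v\in V$, and is the mate of $i$ for $v=*$.
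\begin{equation}\tag{LP}\label{LP}
\begin{aligned}
\min\quad&\sum_{i,v}\cost(z^{iv})\\
\text{subject to}\quad
&(y_{iv},z^{iv})\in\K_j(i,t(i,v)),\quad y_{iv}\le x_v\le1&&\forall i,v,\\
&\textstyle\sum_vy_{iv}=1&&\forall i,\\
&\textstyle\cg(z^{iv})\le\lambda y_{iv},\quad\cg\big(\sum_{i'}z^{i'v}\big)\le2\lambda x_v&&\forall i,v,\\
&\textstyle\cg\big(\sum_{i,v}z^{iv}\big)\le2\lambda,\quad\sum_{v\in V}x_v\le2|D|/B.
\end{aligned}
\end{equation}
In the last stage $j=L-1$, we also require $x_v=0$ for all $v\in V$. The program is linear and has size $N^{O(L)}$.

\begin{lemma}[Value of the Program]\label{l:value}
If $D$ has a $j$-witness, then \eqref{LP} is feasible and its value is $O(\log^3N)\cdot\lambda q\cdot\opt$.
\end{lemma}
\begin{proof}
Give each terminal the walk of its pair, directed towards its mate. We will choose a set $Z$ of at most $2|D|/B$ centers, and a prefix of each walk that either is the whole walk or ends in $Z$. After paying for its free steps, each prefix is a $j$-link by Lemma~\ref{l:ops}. Each such link has congestion at most $\lambda$. Their sum has congestion at most $2\lambda$, since each step is used at most twice. So we obtain a feasible solution by setting $x_v=1$ on $Z\cup\{*\}$ and $x_v=0$ elsewhere.

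The paid steps cost at most $2\lambda q\cdot\opt$ in total. Define the \emph{length} of a prefix as the sum of $c_e$ over its free steps. It remains to bound the total length.

If $j=L-1$, take $Z=\emptyset$ and the whole walks. Since $u_e\le q^L$, \eqref{e:ne} gives $n_e\le\lambda q$. The total length is at most $2\lambda q\cdot\opt$.

If $j<L-1$, we assign the prefixes in batches. Suppose $r$ terminals are unassigned. Start each of them with the prefix that consists of its own vertex. Repeatedly extend one prefix by one step, always choosing a prefix whose length after the extension is smallest. Stop as soon as some prefix is a whole walk, or some vertex lies on at least $B$ of the prefixes. In the first case, assign that walk. In the second case, add the vertex to $Z$ and assign $B$ of the prefixes, truncated at that vertex. Then start again with the remaining terminals.

We claim that each assigned prefix has length at most $2B\cdot\opt/r$. This is clear if no extension was made. Otherwise let $\tau$ be the length produced by the last extension. The lengths produced are nondecreasing, so all prefixes have length at most $\tau$. Just before the last extension, every vertex lies on fewer than $B$ prefixes, and each of the $r$ prefixes would have length at least $\tau$ if extended by one step. If such an extended prefix contains the free step $e$, then the unextended prefix contains an end of $e$. So fewer than $2B$ extended prefixes contain $e$. Summing over $e\in F^*$ gives $r\tau\le2B\cdot\opt$, as claimed.

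The total length is therefore at most $2B\cdot\opt\sum_{r=1}^{2|D|}1/r=O(q\log^3N)\cdot\opt$.
\end{proof}

\begin{lemma}[Rounding the Program]\label{l:cluster}
Given a feasible solution to \eqref{LP} of value $\nu$, we can find in expected time $N^{O(L)}$ a set $Z\subseteq V$ and a multiset $R$ of $j$-links, one from each terminal to its mate or to a vertex of $Z$, such that
\[
|Z|\le|D|/(2K),\qquad\cg(z(R))\le12\rho\lambda,\qquad\cost(z(R))\le10\rho\nu.
\]
In the last stage, $Z=\emptyset$.
\end{lemma}
\begin{proof}
Perform $\rho$ independent trials. In a trial, open each option $v$ independently with probability $x_v$. For each open $v$ and each terminal $i$, pick the link $z^{iv}/y_{iv}$ independently with probability $y_{iv}/x_v$. Let $Z$ be the set of all opened vertices. Each terminal keeps one of its picked links.

In one trial, terminal $i$ picks nothing with probability $\prod_v(1-y_{iv})\le\exp(-1)$. So some terminal ends without a link with probability at most $2N\exp(-\rho)\le1/10$. Also $\E|Z|\le2\rho|D|/B=|D|/(20K)$, and the picked links have expected cost at most $\rho\nu$. By Markov's inequality, the bounds on $|Z|$ and on the cost each fail with probability at most $1/10$.

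Fix an edge $e$, and measure its load in units of $4\lambda u_e$. Put $w_{iv}:=z_e^{iv}/(4\lambda u_e)$ and $w_v:=\sum_iw_{iv}$. The constraints give $w_{iv}\le y_{iv}/4$, $w_v\le x_v/2$ and $\sum_vw_v\le1/2$. Let $W_v$ be the load picked for option $v$ in one trial. Since $\exp(x)\le1+2x$ on $[0,1]$,
\[
\E[\exp(W_v)\mid v\text{ is open}]\le\prod_i\Big(1+\frac{2w_{iv}}{x_v}\Big)\le\exp\Big(\frac{2w_v}{x_v}\Big)\le1+\frac{4w_v}{x_v}.
\]
Hence $\E[\exp(W_v)]\le1+4w_v$. By independence, the total load $W$ over all options and trials satisfies $\E[\exp(W)]\le\exp(2\rho)$. So $\Pr(W>3\rho)\le1/(20N)$, and the congestion bound fails with probability at most $1/20$.

All requirements hold with probability more than $1/2$. They can be checked, so we repeat until they hold.
\end{proof}

\subsection{Bicriteria Approximation}

We can now state the whole algorithm. It reports failure if any program is infeasible.

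\begin{framed}
\noindent{\bf Multilevel Design Algorithm}
\begin{enumerate}
\item Let $D_0$ be the input pairs. For $j=0,\dots,L-1$, set $D:=D_j$ and $R_j:=D_{j+1}:=\emptyset$, and repeat the following round until $D$ is empty.
\begin{enumerate}
\item Solve \eqref{LP}, obtain $Z$ and $R$ from Lemma~\ref{l:cluster}, and add $R$ to $R_j$.
\item Remove from $D$ each pair in which a terminal is linked to its mate, or both terminals are linked to the same center. For every other pair, form an \emph{image} edge between its two centers.
\item While a component of the image graph has a nontrivial cut with fewer than $K$ edges, delete the edges of that cut.
\item Remove from $D$ each pair whose image survives. Add each surviving image to $D_{j+1}$ independently with probability $1/q$.
\end{enumerate}
\item Apply Recursive Path Rounding independently to every link of $R_0,\dots,R_{L-1}$. Let $X$ be the sum of the outputs, and let $F:=\supp X$.
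\item Compute a minimum-congestion fractional routing of $D_0$ in $F$ with capacities $u$, and round it by Fact~\ref{f:RT}.
\end{enumerate}
\end{framed}

Each cut deleted in Step~1(c) increases the number of components. So at most $K|Z|\le|D|/2$ images are deleted, and each stage has $O(\log N)$ rounds. Also $|D_{j+1}|\le|D_j|\le k$, and $D_L=\emptyset$ because the last stage has no centers.

After Step~1(c), every component with an edge is $K$-edge-connected, so Fact~\ref{f:karger} applies to it with $p=1/q$. There are at most $N^3$ such components in the whole execution. Call the execution \emph{good} if the conclusion of Fact~\ref{f:karger} holds for all of them. This happens with probability at least $1-N^{-2}$.

\begin{lemma}[Cuts between Stages]\label{l:cuts}
If stage $j$ of a good execution completes, then for every $S\subseteq V$,
\[
D_j(S)\le R_j(S)+2qD_{j+1}(S)\qquad\text{and}\qquad qD_{j+1}(S)\le2\big(R_j(S)+D_j(S)\big).
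\]
\end{lemma}
\begin{proof}
Consider one round. Let $D'$ be the removed pairs, $W$ the surviving images, and $\widehat W$ the sampled images. If a removed pair crosses $S$, then so does one of its own two links or its surviving image. If a surviving image crosses $S$, then so does its pair or one of the two links of that pair. Thus
\[
D'(S)\le R(S)+W(S)\qquad\text{and}\qquad W(S)\le R(S)+D'(S).
\]
Summing Fact~\ref{f:karger} over the components gives $\frac12W(S)\le q\widehat W(S)\le\frac32W(S)$. Substitute this and sum over the rounds.
\end{proof}

If $D_j$ has a $j$-witness, then stage $j$ completes, and Lemmas~\ref{l:value} and~\ref{l:cluster} give
\begin{equation}\label{e:Rj}
\cg(z(R_j))=O(\log^2N)\cdot\Lambda^j,\qquad\cost(z(R_j))=O(\log^5N)\cdot\Lambda^jq\cdot\opt.
\end{equation}
The next lemma is the structural core of the analysis.

\begin{lemma}[Lifting a Witness]\label{l:lift}
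Let $j<L-1$. In a good execution, if $D_j$ has a $j$-witness, then $D_{j+1}$ has a $(j+1)$-witness.
\end{lemma}
\begin{proof}
Let $n_e$ be the number of free steps on $e\in F^*$ in the $j$-witness. We define two graphs on $V$.
\begin{itemize}
\item The multigraph $H_0$ has unit capacities, and each of its edges is a $j$-link. It consists of the links in $R_j$, the paid steps of the witness, and $\min\{n_e,q\}$ copies of $a_j(e)$ for each $e\in F^*$.
\item The graph $H_1$ consists of the edges $e\in F^*$ with $n_e\ge q$, where $e$ has capacity $n_e$.
\end{itemize}
The copies in $H_0$ cost at most $q\cdot\opt$, and their load is at most that of the free steps. With~\eqref{e:Rj}, this gives
\begin{equation}\label{e:H0}
\cg(z(H_0))=O(\log^2N)\cdot\Lambda^j,\qquad\cost(z(H_0))=O(\log^5N)\cdot\Lambda^jq\cdot\opt.
\end{equation}
If a pair of $D_j$ crosses $S$, then so does a step of its walk. Hence $R_j(S)+D_j(S)\le H_0(S)+H_1(S)$, and Lemma~\ref{l:cuts} gives
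\begin{equation}\label{e:cutcond}
qD_{j+1}(S)\le2\big(H_0(S)+H_1(S)\big)\qquad\text{for all }S\subseteq V.
\end{equation}

{\bf Routing through the tree:}
By Fact~\ref{f:gap}, we can send $q$ units for every pair of $D_{j+1}$ in $H_0\cup H_1$ with congestion $O(\log N)$. Let $T$ be the tree of Fact~\ref{f:racke} for $H_0$. Replace each edge of $H_0$ in this flow by the tree path between its ends. The capacity of a tree edge is exactly the number of edges of $H_0$ whose tree paths use it. So we obtain a flow in $T\cup H_1$ with congestion $O(\log N)$. Shortcut its paths so that they are simple.

We claim that this flow avoids every tree edge of capacity less than $q/2$. Let $S$ be the set of leaves on one side of such an edge, so $H_0(S)<q/2$. Each edge of $H_1$ has $q$ parallel copies in $H_0$, so $H_1(S)=0$. Therefore the tree edge is a bridge of $T\cup H_1$. By~\eqref{e:cutcond}, $qD_{j+1}(S)<q$, so this bridge separates no pair of $D_{j+1}$. A simple path with both ends on one side of a bridge does not use it, which proves the claim.

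All edges that carry flow thus have capacity at least $q/2$. By Fact~\ref{f:RT}, each pair of $D_{j+1}$ can send its $q$ units on a single simple path of $T\cup H_1$, with congestion $O(\log N)$. Split each of these paths into edges of $H_1$ and maximal subpaths in $T$. The latter are called \emph{segments}, and each has two distinct ends in $V$.

{\bf Free steps:}
The edges of $H_1$ on the paths become the new free steps. An edge $e$ is used $O(\log N)\cdot n_e/q$ times, with load $q^{j+1}$ each time. By~\eqref{e:ne}, these steps have total congestion $O(\log N)\cdot\Lambda^j$.

{\bf Paid steps:}
Put a demand of $q$ units between the ends of each segment. These demands are routed in $T$ with congestion $O(\log N)$. By Fact~\ref{f:racke}, they have a fractional routing in $H_0$ with congestion $O(\log^4N)$. The flow of a segment $p$ is $q$ times a convex combination of paths in $H_0$. By Lemma~\ref{l:ops}(b), this convex combination defines a $j$-link $z^p$ between the ends of $p$. Every edge of $H_0$ carries $O(\log^4N)$ units, so
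\[
\sum_p qz^p\le O(\log^4N)\cdot z(H_0).
\]
By~\eqref{e:H0}, the vectors $qz^p$ and the new free steps together have congestion $O(\log^6N)\cdot\Lambda^j$ and cost $O(\log^9N)\cdot\Lambda^jq\cdot\opt$. We choose $C_1$ so that these are at most $\Lambda^{j+1}$ and $\Lambda^{j+1}q\cdot\opt$ respectively. In particular $\cg(qz^p)\le\beta$ for every segment, so $qz^p$ is a $(j+1)$-link by Lemma~\ref{l:ops}(c). Replacing each segment by this link gives the required witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cap}]
Consider a good execution of Step~1. By Lemma~\ref{l:lift} and induction, every $D_j$ with $j<L$ has a witness, so every program is feasible. Let $z:=\sum_jz(R_j)$. By~\eqref{e:Rj},
\[
\cg(z)\le\sum_{j<L}\Lambda^{j+1}\le2\beta\qquad\text{and}\qquad\cost(z)\le2\beta q\cdot\opt.
\]
By Lemma~\ref{l:round}(b) and Markov's inequality, $c(F)\le20\beta q\cdot\opt$ with probability at least $9/10$. By Lemma~\ref{l:round}(c) and independence,
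\[
\E[\exp(\theta X_e/u_e)]\le\exp(2\theta z_e/u_e)\le\exp(1).
\]
So with probability at least $9/10$, every edge satisfies $X_e\le4L\beta(1+\ln(10N))\,u_e$.

Iterate the first inequality of Lemma~\ref{l:cuts}, using $D_L=\emptyset$, and then apply Lemma~\ref{l:round}(a). For every $S$ this gives
\[
D_0(S)\le\sum_{j<L}(2q)^jR_j(S)\le2^LX(S).
\]
Hence $F$, with capacities $u$, satisfies the cut condition up to a factor $O(2^LL\beta\log N)$. By Facts~\ref{f:gap} and~\ref{f:RT}, Step~3 finds paths with congestion $O(2^LL\beta\log^2N)$.

Since $\beta=(\log N)^{O(L)}$ and $q\le2U^{1/L}$, the cost and congestion are as stated, with probability at least $3/4$. The algorithm solves $O(L\log N)$ programs of size $N^{O(L)}$, and rounding a link takes at most $(Nq)^L$ calls. So the expected running time is $N^{O(L)}$, and a timeout makes this a worst-case bound with success probability at least $2/3$.
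\end{proof}

\subsection{From Capacities to Energy}\label{ss:energy}

We replace each cost function by parallel capacitated edges, as was done for uniform functions in~\cite{AAZ16}. We repeatedly use that $f_e(\gamma x)\le\gamma^\alpha f_e(x)$ for $\gamma\ge1$. It is enough to evaluate the functions up to a constant factor.

\begin{proof}[Proof of Theorem~\ref{t:main}]
First suppose that all demands equal some $d\ge1$, and write $\bar f_e(x):=f_e(dx)$. Let $M$ be the least power of two with $M\ge\min\{k,Q\}$. Replace $e$ by the following parallel copies:
\begin{itemize}
\item a \emph{small} copy of capacity $u$ and cost $\bar f_e(u)$, for each power of two $1\le u<M$;
\item a \emph{large} copy of capacity $M$ and cost $\bar f_e(iM)/i$, for each $i=1,\dots,\lceil k/M\rceil$.
\end{itemize}
We claim that the first $h$ large copies cost $O(\bar f_e(hM))$, and that any $h$ large copies cost $\Omega(\bar f_e(hM))$. This is trivial if there is only one large copy. Otherwise $M<k$, so $M\ge Q$, and therefore $\bar f_e(iM)=\Theta(i^{\alpha_e}\bar f_e(M))$. The claim follows because $i^{\alpha_e-1}$ is nondecreasing and $\sum_{i\le h}i^{\alpha_e-1}=\Theta(h^{\alpha_e})$.

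An integer load $1\le x\le k$ fits either in one copy of capacity less than $2x$, or in the first $\lceil x/M\rceil$ large copies with $x>M$. The cost is $O(\bar f_e(x))$ in both cases. So the capacitated optimum is at most a constant times the minimum energy.

Conversely, a set of copies of $e$ with total capacity $y$ costs $\Omega(\bar f_e(y))$, because either its large copies or its biggest small copy provide at least half of $y$. So a capacitated solution of cost $C$ and congestion at most $\gamma$, where $\gamma\ge1$, has energy $O(\gamma^\alpha C)$. The new instance has size $N^{O(1)}$, and Theorem~\ref{t:cap} gives the ratio $\min\{k,Q\}^{1/L}(\log N)^{O(L)}$.

For general demands, put the requests with $d_i\ge Q$ in one class. Every positive load $x$ that they create satisfies $f_e(x)\le2\xi_ex^{\alpha_e}$. So we route this class with the $O(1)$-approximation for instances with all $\sigma_e=0$~\cite[Theorem~1]{NW24}. Partition the other requests by the intervals $[2^id_{\min},2^{i+1}d_{\min})$. In each of these classes, round the demands up to a common value, which loses a factor of at most $2^\alpha$. Then keep the best of $O(\log N)$ runs of the algorithm above.

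There are at most $\Delta$ classes, and the optimum of each is at most the overall optimum. If the classes put loads $x_1,x_2,\dots$ on $e$, then $f_e(\sum_ix_i)\le f_e(\Delta\max_i x_i)\le\Delta^\alpha\sum_if_e(x_i)$. So combining the routings loses a further factor of at most $\Delta^{\alpha+1}$.
\end{proof}

\section{Hardness Results}\label{s:hard}

We construct a network in which it is hard to estimate the total capacity needed per unit of flow. All three lower bounds follow from this construction.

\subsection{The Recursive Construction}

A Label Cover instance consists of a bipartite graph $(V_A,V_B;\mathcal E)$ without isolated vertices, a label set $\Sigma$, and a relation $\pi_{ab}\subseteq\Sigma\times\Sigma$ for each $ab\in\mathcal E$. Its value is the largest fraction of the relations that can be satisfied by giving one label to each vertex.

\begin{fact}[\cite{ALMSS98,Raz98}]\label{f:LC}
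Given a 3SAT formula of size $n$ and an integer $r\ge1$, one can construct in time $n^{O(r)}$ a Label Cover instance whose value is $1$ if the formula is satisfiable, and at most $2^{-r}$ otherwise.
\end{fact}

Fix an integer $L\ge1$ and apply this with $r=5L+6$. Let $M:=|\mathcal E|$ and $\Gamma:=2^L$, so that $2^{-r}=1/(64\Gamma^5)$.

\medskip
{\bf Construction:}
We define capacitated graphs $G_0,\dots,G_L$, each with terminals $s$ and $t$. The graph $G_0$ is a single edge $st$ of capacity one. For $j\ge1$, the graph $G_j$ has three parts.
\begin{itemize}
\item[] {\bf Left tree:} There is an edge $ss'$ of capacity $M^j$. Each $a\in V_A$ is joined to $s'$, and to a vertex $(a,p)$ for each $p\in\Sigma$, by edges of capacity $\deg(a)M^{j-1}$.
\item[] {\bf Right tree:} Each $b\in V_B$ is joined to $t$, and to a vertex $(b,p)$ for each $p\in\Sigma$, by edges of capacity $\deg(b)M^{j-1}$.
\item[] {\bf Copies:} For each $ab\in\mathcal E$ and $(p,p')\in\pi_{ab}$, there is a new copy of $G_{j-1}$ whose terminals are identified with $(a,p)$ and $(b,p')$.
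\end{itemize}
For an edge set $F$ of $G_j$, let $u(F)$ be its total capacity and let $\phi(F)$ be the value of a maximum $s$-$t$ flow in $F$. The only edge at $s$ has capacity $M^j$, so $\phi(F)\le M^j$.

\begin{lemma}[{\sc Yes}-case]\label{l:yes}
If the formula is satisfiable, then $G_j$ has an edge set $F$ with $u(F)=(5j+1)M^j$, and $M^j$ paths from $s$ to $t$ in $F$ that use each $e\in F$ exactly $u_e$ times.
\end{lemma}
\begin{proof}
The case $j=0$ is clear. For $j\ge1$, fix a labeling $\ell$ of value one. Take the edge $ss'$, all edges $s'a$ and $bt$, and the edge from each $v\in V_A\cup V_B$ to $(v,\ell(v))$. These form five layers, each of total capacity $M^j$. For each $ab\in\mathcal E$, take the inductive solution in the copy between $(a,\ell(a))$ and $(b,\ell(b))$, and extend its $M^{j-1}$ paths to $s$ and $t$. This saturates every chosen edge. The total capacity is $5M^j+M(5j-4)M^{j-1}=(5j+1)M^j$.
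\end{proof}

\begin{lemma}[{\sc No}-case]\label{l:no}
If the formula is unsatisfiable, then $u(F)\ge2^j\phi(F)$ for every $j\le L$ and every edge set $F$ of $G_j$.
\end{lemma}
\begin{proof}
We use induction on $j$, and the case $j=0$ is clear. Let $j\ge1$ and $\phi:=\phi(F)$, and suppose that $u(F)<2^j\phi$. Then $\phi>0$, so $ss'\in F$ and
\begin{equation}\label{e:range}
M^j\le u(F)<\Gamma\phi\le\Gamma M^j.
\end{equation}
Decompose an acyclic maximum flow in $F$ into paths. Each path starts in the left tree and ends in the right tree, so it crosses an odd number of copies. Call a path \emph{direct} if it crosses exactly one. A direct path visits $s,s',a,(a,p)$, crosses a copy, and then visits $(b,p'),b,t$. We show that the direct paths carry less than $\phi/2$.

For $v\in V_A\cup V_B$, let $\Sigma_v$ be the set of labels $p$ for which $F$ contains the edge from $v$ to $(v,p)$. Call $v$ \emph{heavy} if $|\Sigma_v|>4\Gamma^2$. By~\eqref{e:range},
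\[
\sum_{v\text{ heavy}}\deg(v)M^{j-1}\le\frac{u(F)}{4\Gamma^2}\le\frac{M^j}{4\Gamma}.
\]
The left side is the capacity of the edges $s'a$ and $bt$ at heavy vertices. So the direct paths through heavy vertices carry at most $M^j/(4\Gamma)$.

Every other direct path crosses a copy indexed by some $(ab,p,p')$ with $p\in\Sigma_a$, $p'\in\Sigma_b$, and neither $a$ nor $b$ heavy. Let $m'$ be the number of such copies. Give each $v$ an independent uniformly random label from $\Sigma_v$, or an arbitrary label if $\Sigma_v$ is empty. This satisfies at least $m'/(16\Gamma^4)$ relations in expectation. Hence $m'\le16\Gamma^4\cdot M/(64\Gamma^5)=M/(4\Gamma)$. Each copy carries at most $M^{j-1}$, so these paths also carry at most $M^j/(4\Gamma)$.

By~\eqref{e:range}, the direct paths carry at most $M^j/(2\Gamma)<\phi/2$ in total. All other paths cross at least three copies. Let $\phi_C$ be the total weight of the paths that cross the copy $C$. Then
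\[
\sum_C\phi_C\ge\frac\phi2+\frac{3\phi}2=2\phi.
\]
As the flow is acyclic, all paths that cross $C$ do so in the same direction. So $F\cap C$ supports a flow of value $\phi_C$ between the terminals of $C$. By induction, $u(F)\ge\sum_C2^{j-1}\phi_C\ge2^j\phi$, a contradiction.
\end{proof}

\subsection{Consequences for Energy, Capacities and Resistance}

Let $k:=M^L$. For $\alpha>1$, give each edge of $G_L$ the cost function
\begin{equation}\label{e:fe}
f_e(x)=u_e+u_e^{1-\alpha}x^\alpha\qquad(x>0).
\end{equation}
The coefficients can be rounded to rationals at the loss of a constant factor. The next lemma shows that overloading edges does not close the gap.

\begin{lemma}\label{l:soft}
If the formula is unsatisfiable, then every $s$-$t$ flow of value $k$ in $G_L$, integral or not, has energy at least $2^{L(1-1/\alpha)-1}k$.
\end{lemma}
\begin{proof}
View the flow as a weighted set of paths with edge loads $x_e$. Let its energy be $Ck$, let $F$ be its support, and put $\gamma:=(2C)^{1/(\alpha-1)}$. An edge with $x_e>\gamma u_e$ has energy at least $\gamma^{\alpha-1}x_e=2Cx_e$. So such edges have total load at most $k/2$. Delete all paths that use them, and divide the remaining flow by $\gamma$. This shows that $\phi(F)\ge k/(2\gamma)$. By Lemma~\ref{l:no}, $Ck\ge u(F)\ge2^Lk/(2\gamma)$, that is, $(2C)^{\alpha/(\alpha-1)}\ge2^L$.
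\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:hard} and~\ref{t:other}]
We may assume $\eps<1/2$. Take $L:=\lceil\log^{1/\eps}n\rceil$. Both $k$ and the size of $G_L$ are $n^{O(L^2)}$. So the construction takes quasi-polynomial time, and $\log N=O(L^{2+\eps})$. Since $(2+\eps)(1/2-\eps)<1$, the factor $\gamma:=2^{\log^{1/2-\eps}N}$ is $2^{o(L)}$.

{\bf Energy:} Use~\eqref{e:fe} and $k$ requests $(s,t,1)$. In the {\sc Yes}-case, Lemma~\ref{l:yes} gives energy $2(5L+1)k$. In the {\sc No}-case, Lemma~\ref{l:soft} shows that every routing has energy $2^{\Omega(L)}k$.

{\bf Capacitated design:} Use $c_e=u_e$ and $k$ pairs $(s,t)$. In the {\sc Yes}-case, a $(\gamma,\gamma)$-approximation has cost at most $\gamma(5L+1)k$. In the {\sc No}-case, a solution $F$ with congestion at most $\gamma$ has $\phi(F)\ge k/\gamma$, so it costs at least $2^Lk/\gamma$ by Lemma~\ref{l:no}.

{\bf Effective resistance:} Use costs $u_e$, resistances $1/u_e$ and budget $(5L+1)k$. By Thomson's principle, $k^2\Reff_H(s,t)$ is the minimum of $\sum_ex_e^2/u_e$ over $s$-$t$ flows $x$ of value $k$ in $H$. In the {\sc Yes}-case, Lemma~\ref{l:yes} therefore gives a subgraph within the budget with resistance at most $(5L+1)/k$. An approximate solution $H$ then satisfies
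\[
u(H)+k^2\Reff_H(s,t)\le2\gamma(5L+1)k.
\]
In the {\sc No}-case, Lemma~\ref{l:soft} with $\alpha=2$ shows that the left side is at least $2^{L/2-1}k$ for every $H$.

For each problem and all large $n$, running the approximation algorithm and checking its output decides 3SAT in randomized quasi-polynomial time.
\end{proof}

\section{Concluding Remarks}

For polynomially bounded demands and $\alpha>1$, the best ratio achievable in quasi-polynomial time for energy-efficient routing is $2^{\log^{1/2\pm o(1)}N}$, under the stated complexity assumption. Several questions remain.
\begin{enumerate}
\item Our upper bound meets the lower bound only in quasi-polynomial time. In polynomial time we obtain $Q^\eps\polylog N$. Is there a compact substitute for the nested cones of Definition~\ref{d:link}?
\item Can the factor $\Delta^{\alpha+1}$ be removed from Theorem~\ref{t:main}, so that the ratio depends only on $N$ even for exponentially spread demands?
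\item The proof of Lemma~\ref{l:lift} relies on a decomposition tree for edge cuts. Does a similar result hold when the heterogeneous costs are on the vertices?
\end{enumerate}

\end{document}
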